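\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\oB}{\overleftarrow{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Quadratic backward doubly stochastic differential equations:\\ the exact range of solvability}
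\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study one-dimensional backward doubly stochastic differential equations (BDSDEs) with a quadratic generator $f$, a Lipschitz noise coefficient $g$ and an unbounded terminal value $\xi$. Suppose that $\sgn(y)f\le a+\beta|y|+\frac\gamma2|z|^2$ and $|g|^2\le b+\kappa|y|+\alpha|z|^2$, and let $\lambda$ solve $\lambda'=\beta\lambda+\frac\kappa2\lambda^2$ with $\lambda(0)=\gamma/(1-\alpha)$. A solution exists if $\lambda$ is finite on $[0,T]$ and $\E e^{\lambda(T)|\xi|}<\infty$. Whenever this condition fails, some equation in the class has no solution. Linear growth of $g$ in $y$ is allowed if $g(t,y,0)$ does not depend on the forward Brownian motion. Otherwise it can destroy solvability, even for smooth Markovian coefficients and constant $\xi$. We also prove a comparison theorem and a Feynman--Kac formula for unbounded data.

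\medskip
\noindent{\bf Key words:} backward doubly stochastic differential equation, quadratic growth, unbounded terminal value, nonexistence, Feynman--Kac formula.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H15, 60H30.

\section{Introduction}

Pardoux--Peng \cite{PP} represented the solutions of semilinear stochastic partial differential equations (SPDEs) by means of the backward doubly stochastic differential equation
\begin{equation}\label{BDSDE}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\oB_s-\int_t^TZ_sdW_s,\qquad 0\le t\le T.
\end{equation}
Here $W$ and $B$ are independent Brownian motions, and $d\oB$ denotes the backward It\^o integral. They proved well-posedness when $f$ is Lipschitz and, for some $C_0\ge0$ and $\alpha_0\in(0,1)$,
\begin{equation}\label{Lip}
|g(t,y,z)-g(t,y',z')|^2\le C_0|y-y'|^2+\alpha_0|z-z'|^2 .
\end{equation}
We are concerned with scalar $Y$ and generators $f$ that grow quadratically in $z$.

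For $g=0$ this problem is well understood. Kobylanski \cite{K} treated bounded terminal values. Briand--Hu \cite{BH06} obtained a solution when $|f|\le a+\beta|y|+\frac\gamma2|z|^2$ and $\E\exp(\gamma e^{\beta T}|\xi|)<\infty$, and Barrieu--El Karoui \cite{BE} gave another approach through quadratic semimartingales. Uniqueness for convex generators is due to Briand--Hu \cite{BH08} and Delbaen--Hu--Richou \cite{DHR11,DHR15}.

For $g\ne0$, the closest work is that of Hu--Wen--Xiong \cite{HWX}, whose existence theorem requires a bounded $\xi$ and $|g|^2\le\alpha|z|^2$. They left open the case of unbounded $\xi$ and suggested that the restriction on $g$ could then be relaxed. Recently Gao--Hu--Wen \cite{GHW} allowed $|g|^2\le b(t)+\alpha|z|^2$, monotone generators of general growth in $y$, and reflection, still with bounded $\xi$ in the quadratic case. For smooth bounded coefficients $g$ that do not involve $z$, and bounded $\xi$, there is also the rough path theory of Diehl--Friz \cite{DF}. The obstacle to going further is that $Y$ is adapted to neither a forward nor a backward filtration. The localization by stopping times used in \cite{BH06} is therefore not available.

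The statement one would like is that \eqref{Lip} and an exponential moment of $\xi$ always suffice. We show that this is false, and we find the correct condition. It is governed by the Riccati equation
\begin{equation}\label{Ric}
\lambda'=\beta\lambda+\frac\kappa2\lambda^2,\qquad \lambda(0)=\lambda_0:=\frac{\gamma}{1-\alpha},
\end{equation}
whose solution and explosion time are
$$
\lambda(t)=\frac{\lambda_0e^{\beta t}}{1-\frac{\kappa\lambda_0}{2}\int_0^te^{\beta s}ds},\qquad
T^*=\frac1\beta\log\Big(1+\frac{2\beta}{\kappa\lambda_0}\Big).
$$
Here $T^*=\infty$ if $\kappa=0$, and $T^*=2/(\kappa\lambda_0)$ if $\beta=0<\kappa$.

First, assume that $\sgn(y)f\le a+\beta|y|+\frac\gamma2|z|^2$ and $|g|^2\le b+\kappa|y|+\alpha|z|^2$. We prove that \eqref{BDSDE} has a solution if
\begin{equation}\label{cond}
T<T^*\qquad\text{and}\qquad \E e^{\lambda(T)|\xi|}<\infty
\end{equation}
(Theorem \ref{exist}). Condition \eqref{cond} is exact: for every horizon and every law of $|\xi|$ that violate it, there is an equation in the class without any solution (Theorem \ref{sharp}). Second, if $g(t,y,0)$ does not depend on $W$, and in particular if $g$ is deterministic, then nothing beyond \eqref{Lip} is required of $g$. In that case $\E\exp(|\xi|^r)<\infty$ for some $r>1$ suffices on every horizon (Theorem \ref{exist2}). Dependence on $W$ is a real obstruction: the equation with $f=\frac12z^2$, $g=y\cos W_t$ and a large constant terminal value has no solution (Theorem \ref{blow}). Finally, for uniformly convex generators and a class of coefficients $g$ we prove uniqueness as soon as the exponent exceeds $\lambda(T)$ (Corollary \ref{unique}), and we extend the Feynman--Kac formula to unbounded data (Theorem \ref{FK}).

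The main tool is a monotone stability result that assumes no integrability and uses no stopping times (Proposition \ref{stab}). Exponential test functions and monotone approximation go back to \cite{K}, and the two-index approximation is modelled on \cite{BH06,LSM}. Proving uniform convergence of $Y$ before convergence of $Z$ is the strategy of \cite{BE}, and passing to weak limits in the martingale parts is an idea of Peng \cite{P99}. No result of \cite{HWX} or \cite{GHW} is used in the proofs.

Section \ref{S2} collects the tools. Section \ref{S3} contains the a priori estimates, the monotone stability and the existence theorems, and Section \ref{S4} shows their optimality. Sections \ref{S5} and \ref{S6} deal with comparison and with SPDEs, and Section \ref{S7} lists what remains open.

\section{Preliminaries}\label{S2}

The Brownian motions $W$ and $B$ take values in $\R^d$ and $\R^l$. All $\sigma$-fields are completed, $\sF^B_{t,T}$ is generated by the increments of $B$ on $[t,T]$, and
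$$
\sF_t=\sF^W_t\vee\sF^B_{t,T},\qquad \sG_t=\sF^W_t\vee\sF^B_{0,T}.
$$
A jointly measurable process is called \emph{adapted} if its value at time $t$ is $\sF_t$-measurable. We write $S^2$ for the continuous adapted processes with $\E\sup_t|Y_t|^2<\infty$, and $L^2$ for the adapted processes with $\E\int_0^T|Z_t|^2dt<\infty$. The constant $C$ may change from line to line.

For adapted $G$ and $H$ that are a.s.\ square integrable in time, put
$$
I_t=\int_t^TG_sd\oB_s-\int_t^TH_sdW_s,\qquad I^*=\sup_t|I_t|,\qquad \langle I\rangle=\int_0^T(|G_s|^2+|H_s|^2)ds .
$$
The $dW$ integral is an ordinary It\^o integral for the filtration $(\sG_t)$. The $d\oB$ integral is one in reversed time, for $(\sF^W_T\vee\sF^B_{t,T})$. The Burkholder--Davis--Gundy (BDG) inequality and Bernstein's exponential inequality, applied to each of them separately, give
\begin{equation}\label{Bern}
\E(I^*)^r\le C_r\E\langle I\rangle^{r/2},\qquad \P\big(I^*\ge x,\ \langle I\rangle\le v\big)\le4e^{-x^2/(18v)}.
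\end{equation}
Moreover $\E I_t=0$ if $\E\langle I\rangle^{1/2}<\infty$. By \eqref{Bern}, if $\langle I^n\rangle\to0$ in probability on some event, then $(I^n)^*\to0$ in probability on the same event. This event need not be adapted in any sense.

A continuous adapted process $X$ has \emph{characteristics} $(F,G,H)$ if $X_t=X_T+\int_t^TF_sds+I_t$, where $F$ is adapted and a.s.\ integrable in time. We call $F$ the \emph{drift} of $X$. The same terms are used on subintervals.

\begin{definition}\label{def}
A pair $(Y,Z)$ is a \emph{solution} of \eqref{BDSDE} if $Y_T=\xi$ and $Y$ has characteristics $(f(\cdot,Y,Z),g(\cdot,Y,Z),Z)$.
\end{definition}

No moments are imposed, so our nonexistence results exclude in particular all solutions in $S^2\times L^2$. The standing hypothesis is the following.

\begin{assumption}\label{A1}
The terminal value $\xi$ is real and $\sF_T$-measurable. The functions $f$ and $g$ are jointly measurable, and adapted for fixed $(y,z)$. The generator $f$ is continuous in $(y,z)$, and $|f(t,y,z)|\le c(|y|)(1+|z|^2)$ for some increasing function $c$. The coefficient $g$ satisfies \eqref{Lip}, and $g(\cdot,0,0)\in L^2$.
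\end{assumption}

\begin{proposition}[\cite{PP,SGL}]\label{PP}
Let $g$ be as in Assumption \ref{A1}. If $\E\xi^2<\infty$, $f(\cdot,0,0)\in L^2$ and $f$ is uniformly Lipschitz in $(y,z)$, then \eqref{BDSDE} has a unique solution in $S^2\times L^2$. For two such sets of parameters with the same $g$, the inequalities $\xi^1\le\xi^2$ and $f^1\le f^2$ imply $Y^1\le Y^2$.
\end{proposition}

The next formula is Lemma 1.3 of \cite{PP}. We include a proof because we need it without moment assumptions.

\begin{proposition}[It\^o's formula]\label{Ito}
If an $\R^k$-valued process $X$ has characteristics $(F,G,H)$ and $\Phi\in C^2(\R^k)$, then $\Phi(X)$ has characteristics
$$
\Big(\nabla\Phi(X)\cdot F+\tfrac12{\rm Tr}\big[D^2\Phi(X)(GG^\top-HH^\top)\big],\ \nabla\Phi(X)^\top G,\ \nabla\Phi(X)^\top H\Big).
$$
For $k=1$ it suffices that $\Phi\in C^1$ and $\Phi'$ is piecewise $C^1$, with $\Phi''$ its left derivative.
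\end{proposition}

\begin{proof}
On an interval $[t_i,t_{i+1}]$ of a partition, write $\Delta X=\Delta A+\Delta M+\Delta N$ for the absolutely continuous, forward and backward parts, and put $p_i=\nabla\Phi(X_{t_i})$. By the trapezoidal rule, the increment of $\Phi(X)$ equals
$$
\tfrac12(p_i+p_{i+1})\cdot\Delta A+p_i\cdot\Delta M+p_{i+1}\cdot\Delta N+\tfrac12(p_{i+1}-p_i)\cdot(\Delta M-\Delta N)+o(|\Delta X|^2).
$$
The sums of the first three terms converge in probability to the Lebesgue, forward and backward integrals. In the fourth term, $p_{i+1}-p_i=D^2\Phi(X_{t_i})\Delta X+o(|\Delta X|)$. The mixed products of $\Delta M$ and $\Delta N$ cancel because $D^2\Phi$ is symmetric, so only the quadratic variations of $M$ and $N$ remain. The last assertion follows by one-sided mollification.
\end{proof}

The following lemma will replace localization by stopping times.

\begin{lemma}\label{self}
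Let $Q,\zeta\ge0$ be finite random variables. Suppose that on an event $A$,
$$Q\le\zeta+CI^*\qquad\text{and}\qquad\langle I\rangle\le C(\zeta+Q).$$
Then $\E[Q^r\one_A]\le2^r\E[\zeta^r\one_A]+K$ for $r\ge1$, where $K$ depends only on $C$ and $r$.
\end{lemma}

\begin{proof}
On $A\cap\{Q>2\zeta,\ 2^j<Q\le2^{j+1}\}$ we have $I^*\ge2^{j-1}/C$ and $\langle I\rangle\le3C2^j$. By \eqref{Bern}, this event has probability at most $4\exp(-2^j/(216C^3))$. Multiply by $2^{(j+1)r}$ and sum over $j\ge0$.
\end{proof}

\section{Quadratic BDSDE}\label{S3}

We work under either of two growth conditions. In both, $a,\beta,\kappa\ge0$, $\gamma>0$ and $\alpha\in[0,1)$ are constants, and $b\ge0$ is a deterministic integrable function.

\begin{assumption}\label{A2}
For all $(t,y,z)$,
$$\sgn(y)f(t,y,z)\le a+\beta|y|+\frac\gamma2|z|^2,\qquad |g(t,y,z)|^2\le b(t)+\kappa|y|+\alpha|z|^2.$$
\end{assumption}

\begin{assumption}\label{A3}
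For all $(t,y)$, the variable $g(t,y,0)$ is $\sF^B_{t,T}$-measurable and $|f(t,y,0)|\le a+\beta|y|$.
\end{assumption}

\begin{example}
To see where \eqref{Ric} comes from, let $\ell(t)>0$ be deterministic. Under Assumption \ref{A2}, the drift of $e^{\ell(t)Y_t}$ on $\{Y>0\}$ is at most
$$
e^{\ell Y}\Big[\ell a+\tfrac12\ell^2b+\big(\beta\ell+\tfrac\kappa2\ell^2-\ell'\big)Y+\tfrac\ell2\big(\gamma-(1-\alpha)\ell\big)|Z|^2\Big].
$$
The function $\lambda$ is the smallest $\ell$ for which the coefficients of $Y$ and $|Z|^2$ are both nonpositive.
\end{example}

We now fix the approximations. Let
$$
f^\pm_n(t,y,z)=\inf_{(y',z')\in\mathbb Q^{1+d}}\big\{f^\pm(t,y',z')\wedge n+n|y-y'|+n|z-z'|\big\}.
$$
These functions are nonnegative, bounded and Lipschitz, and they increase to $f^\pm$ locally uniformly in $(y,z)$. Put
$$f^{n,p}=f_n^+-f_p^-,\qquad \xi^{n,p}=\xi^+\wedge n-\xi^-\wedge p.$$
Since $f^{n,p}$ lies between $0$ and $f$, it inherits all our growth bounds. By Proposition \ref{PP}, the equation with parameters $(\xi^{n,p},f^{n,p},g)$ has a solution $(Y^{n,p},Z^{n,p})\in S^2\times L^2$, and $Y^{n,p}$ increases in $n$ and decreases in $p$. It will turn out that existence only requires
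\begin{equation}\label{tight}
\lim_{L\to\infty}\ \sup_{n,p}\ \P\Big(\sup_t|Y^{n,p}_t|>L\Big)=0 .
\end{equation}

\subsection{A priori estimates}

\begin{proposition}\label{est1}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $\ell$ solve $\ell'=\beta\ell+\frac\kappa2\ell^2$ on $[0,T]$ with $\ell(0)\ge\lambda_0$, and let $0<\mu<\ell(0)$. Then $(Y,Z)=(Y^{n,p},Z^{n,p})$ satisfies
\begin{equation}\label{est}
\sup_t\E e^{\ell(t)|Y_t|}+\E\sup_te^{\mu|Y_t|}+\E\int_0^Te^{\mu|Y_t|}|Z_t|^2dt\le K\,\E e^{\ell(T)|\xi|},
\end{equation}
where $K$ depends only on $\ell$, $\mu$, $T$ and the data of Assumption \ref{A2}.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Fix $\theta\in(\mu/\ell(0),1)$. Let $\Phi$ be the even function with $\Phi(0)=1$ and $\Phi'(u)=(e^u-e^{\theta u})/(1-\theta)$ for $u\ge0$. Then $\Phi\in C^2$, $\Phi(u)$ is comparable to $e^{|u|}$, and $\Phi''=\Phi'+e^{\theta u}$ for $u\ge0$.

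For $R\ge1$, let $\Phi_R\in C^2$ agree with $\Phi$ on $[-R,R]$ and be quadratic outside. Then $\Phi_R\uparrow\Phi$, and for $u\ge0$, with $C$ independent of $R$,
\begin{equation}\label{PhiR}
0<\Phi_R''(u)\le\Phi_R'(u)+e^{\theta(u\wedge R)},\qquad \Phi_R'(u)+(1+u)e^{\theta(u\wedge R)}\le C\Phi_R(u).
\end{equation}
For $u>R$, the second bound follows from $\Phi_R(u)\ge C^{-1}e^R(1+u-R)$.

Put $u=\ell|Y|$. The drift of $\Phi_R(\ell Y)$ is
$$
D=\ell\Phi_R'(u)\sgn(Y)f^{n,p}+\tfrac12\ell^2\Phi_R''(u)(|g|^2-|Z|^2)-\ell'|Y|\Phi_R'(u).
$$
We use Assumption \ref{A2} for $f^{n,p}$ when $u\le R$, and the bound $|f^{n,p}|\le N:=n\vee p$ when $u>R$. The terms containing $|Y|\Phi'_R$ are absorbed by the equation for $\ell$. Since $(1-\alpha)\ell\ge\gamma$, \eqref{PhiR} gives
$$
D\le C(1+b)\Phi_R(u)-\tfrac12\gamma\lambda_0e^{\theta u}|Z|^2\one_{\{u\le R\}}+CN\Phi_R(u)\one_{\{u>R\}} .
$$
The stochastic integrals are centered, because $\Phi_R'$ grows linearly and $(Y,Z)\in S^2\times L^2$. Gronwall's inequality bounds $\E\Phi_R(\ell(t)Y_t)$ by a constant that depends on $N$ but not on $R$ or $t$. Hence $\sup_t\E\Phi(\ell(t)Y_t)<\infty$, and the contribution of the last term of $D$ vanishes as $R\to\infty$ by dominated convergence. A second use of Gronwall's inequality, now without $N$, yields
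$$
\sup_t\E e^{\ell(t)|Y_t|}+\E\Xi\le K\E e^{\ell(T)|\xi|},\qquad \Xi:=\int_0^Te^{\theta\ell(0)|Y_t|}\big(1+b(t)+|Z_t|^2\big)dt .
$$

It remains to bound the supremum. Let $S=\sup_t\Phi_R(\mu Y_t)$, which is integrable. Since $\mu<\theta\ell(0)$, It\^o's formula gives $S\le\Phi(\mu\xi)+C\Xi+I^*$ with $\langle I\rangle\le CS\,\Xi$. By the BDG and Young inequalities, $\E S\le2\E\Phi(\mu\xi)+C\E\Xi$. Now let $R\to\infty$.
\end{proof}

Under Assumption \ref{A3}, exponential moments of $Y$ cannot be expected, as $g=y$ shows. We measure $Y$ instead against a family of barriers that depend only on $B$.

\begin{proposition}\label{est2}
Let Assumptions \ref{A1} and \ref{A3} hold. Then \eqref{tight} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\xi$ is bounded;
\item[\rm(ii)] $|f|\le a+\beta|y|+\frac\gamma2|z|^2$, and $\E\exp(|\xi|^r)<\infty$ for some $r>1$;
\item[\rm(iii)] $|f|\le a+\beta|y|+\frac\gamma2|z|^2$, $g(t,y,0)$ is affine in $y$, and $\E e^{\mu|\xi|}<\infty$ for all $\mu$.
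\end{itemize}
\end{proposition}

\begin{proof}
By symmetry it suffices to bound $Y=Y^{n,p}$ from above. Let $\eta^x\in S^2$ be the $\sF^B_{t,T}$-measurable solution of the backward SDE
$$
\eta_t=x+\int_t^T(a+\beta|\eta_s|)ds+\int_t^Tg(s,\eta_s,0)d\oB_s .
$$
The pair $(\eta^x,0)$ solves the BDSDE with generator $a+\beta|y|+(n+p)|z|$, which dominates $f^{n,p}$. By Proposition \ref{PP}, $Y\le\eta^x$ whenever $\xi^{n,p}\le x$. This proves (i).

For (ii), take $\theta\in(1/r,1)$ and $\delta>0$. Put $x_j=\delta j^\theta$ for $j\ge0$, and $\e=(1-\alpha_0)/(8\gamma)$. Define
$$
\tau=\sup\big\{t:\ \eta_t^{x_{j+1}}-\eta_t^{x_j}>\e\text{ for some }j\big\},\qquad\sup\emptyset=0 .
$$
Then $\{\tau\le t\}\in\sF^B_{t,T}$. The process $\eta^x$ increases with $x$, and the standard SDE estimate $\E\sup_t|\eta^x_t-\eta_t^{x'}|^q\le C_q|x-x'|^q$ holds. Choosing $q>1/(1-\theta)$ and summing over $j$, we get $\P(\tau>0)\le C\delta^q$.

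Let
$$
w^j=(Y-\eta^{x_j})^+,\qquad V=\sum_j2^j(w^j)^2,\qquad U=\sum_j2^j\one_{\{w^j>0\}}.
$$
These sums are finite, since $w^j=0$ when $x_j\ge n$. If $t>\tau$ and $i$ is the last index with $w^i_t>0$, then $w^j_t\le(i+1-j)\e$ for $j\le i$. Thus $\sum_j2^jw^j_t\le4\e2^i\le4\e U_t$. By \eqref{Lip}, the drift of $(w^j)^2$ is at most
$$C(w^j)^2+\big(\gamma w^j-(1-\alpha_0)\one_{\{w^j>0\}}\big)|Z|^2.$$
Summing over $j$, we obtain
$$
V_{t\vee\tau}+\frac{1-\alpha_0}2\int_{t\vee\tau}^TU_s|Z_s|^2ds\le V_T+C\int_t^TV_{s\vee\tau}ds+I_t .
$$
The integrands of $I$ carry the adapted factor $\one_{\{s\ge\tau\}}$, and the Cauchy--Schwarz inequality gives $\langle I\rangle\le C\sup_tV_{t\vee\tau}\int_\tau^T(V_s+U_s|Z_s|^2)ds$. The Gronwall and BDG inequalities now yield
$$
\E\sup_tV_{t\vee\tau}\le C\E V_T\le C\E\big[\xi^2\,2^{(|\xi|/\delta)^{1/\theta}}\big]=:C_\delta<\infty ,
$$
uniformly in $n,p$. Since $V\ge(w^0)^2$,
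$$
\P\Big(\sup_tY_t>2L\Big)\le\P(\tau>0)+\P\Big(\sup_t\eta^0_t>L\Big)+C_\delta L^{-2}.
$$
Let $L\to\infty$ and then $\delta\to0$.

For (iii), take $\theta=1$. Each difference $\eta^{x_{j+1}}-\eta^{x_j}$ solves a linear equation. It is bounded by $\delta e^{\beta T}$ times a backward stochastic exponential that does not depend on $j$ or $\delta$. Hence $\P(\tau>0)\to0$ as $\delta\to0$, and the rest of the proof is unchanged.
\end{proof}

\subsection{Monotone stability}

\begin{proposition}[Monotone stability]\label{stab}
Let $(\xi^n,f^n,g)$ satisfy Assumption \ref{A1} with the same function $c$, and let $(Y^n,Z^n)$ be corresponding solutions. Suppose that
\begin{itemize}
\item[\rm(i)] $\xi^n\to\xi$ a.s., and $f^n\to f$ locally uniformly in $(y,z)$ for a.e.\ $(t,\omega)$;
\item[\rm(ii)] the sequence $(Y^n)$ is monotone, and $\sup_{n,t}|Y^n_t|<\infty$ a.s.
\end{itemize}
Then the equation with parameters $(\xi,f,g)$ has a solution $(Y,Z)$ such that $\sup_t|Y^n_t-Y_t|\to0$ a.s.\ and $\int_0^T|Z^n_t-Z_t|^2dt\to0$ in probability.
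\end{proposition}

\begin{proof}
Let $Y$ be the pointwise limit of $Y^n$. The events
$$A=\Big\{\sup_{n,t}|Y^n_t|\le R,\ \int_0^T|g(t,0,0)|^2dt\le R\Big\}$$
exhaust $\Omega$ up to a null set as $R\to\infty$. We fix $R$ and argue on $A$, with constants independent of $n$.

\emph{Step 1. A bound on $Z^n$.}
Let $\alpha_1=(1+\alpha_0)/2$. On $A$ we have $|g(t,Y^n_t,Z^n_t)|^2\le k_t+\alpha_1|Z^n_t|^2$, where $k_t=C(1+|g(t,0,0)|^2)$. Take $\nu=2(c(R)+1)/(1-\alpha_1)$. It\^o's formula shows that on $A$, for all $s\le t$,
\begin{equation}\label{pm}
e^{\pm\nu Y^n_s}-e^{\pm\nu Y^n_t}+\nu e^{-\nu R}\int_s^t|Z^n_r|^2dr\le C\int_s^tk_rdr+I^{n,\pm}_s-I^{n,\pm}_t ,
\end{equation}
where $I^{n,\pm}$ has the integrands $\pm\nu e^{\pm\nu Y^n}(g(\cdot,Y^n,Z^n),Z^n)$. Put $Q^n=\int_0^T|Z^n_t|^2dt$. On $A$ we have $Q^n\le C+C(I^{n,+})^*$ and $\langle I^{n,\pm}\rangle\le C(1+Q^n)$. Lemma \ref{self} gives
\begin{equation}\label{Qn}
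\sup_n\E[Q^n\one_A]<\infty .
\end{equation}

\emph{Step 2. Uniform convergence of $Y^n$.}
Fix a sign. By \eqref{Qn}, the integrands of $I^{n,\pm}$, multiplied by $\one_A$, are bounded in the Hilbert space $L^2(d\P\otimes dt)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\widetilde I^n$ of $I^{n,\pm},I^{n+1,\pm},\dots$ such that $\E[\langle\widetilde I^n-\widetilde I^m\rangle\one_A]\to0$ as $n,m\to\infty$. By \eqref{Bern}, a subsequence of $\widetilde I^n$ converges uniformly, a.s.\ on $A$, to a continuous process $I^\pm$. The same convex combinations of $e^{\pm\nu Y^n_t}$ converge to $e^{\pm\nu Y_t}$ for every $t$. Hence \eqref{pm} implies, a.s.\ on $A$,
$$
e^{\pm\nu Y_s}-e^{\pm\nu Y_t}\le C\int_s^tk_rdr+I^\pm_s-I^\pm_t\qquad\text{for all }s\le t .
$$
The right-hand side tends to zero with $t-s$. One sign bounds $Y_s-Y_t$ from above and the other bounds it from below. So $Y$ is continuous, and Dini's theorem gives uniform convergence.

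\emph{Step 3. Convergence of $Z^n$.}
Let $\delta_{n,m}=\sup_t|Y^n_t-Y^m_t|$. It\^o's formula for $|Y^n-Y^m|^2$ gives, on $A$,
$$
(1-\alpha_0)\int_0^T|Z^n_t-Z^m_t|^2dt\le C\delta_{n,m}(1+Q^n+Q^m)+I^*,\qquad\langle I\rangle\le C\delta_{n,m}^2(1+Q^n+Q^m).
$$
By Step 2, \eqref{Qn} and \eqref{Bern}, the right-hand side tends to zero in probability on $A$. As $R$ is arbitrary, there is an adapted $Z$ with $\int_0^T|Z^n_t-Z_t|^2dt\to0$ in probability.

Along a subsequence this convergence is almost sure, and $Z^n\to Z$ holds $dt\otimes d\P$-a.e. Vitali's theorem, applied for fixed $\omega$, then gives $f^n(\cdot,Y^n,Z^n)\to f(\cdot,Y,Z)$ in $L^1(0,T)$. The stochastic integrals converge by \eqref{Lip} and \eqref{Bern}. Thus $(Y,Z)$ is a solution.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{principle}
Under Assumption \ref{A1} and \eqref{tight}, equation \eqref{BDSDE} has a solution, and $Y=\lim_p\lim_nY^{n,p}$.
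\end{proposition}

\begin{proof}
For fixed $p$, the variables $\sup_tY^{n,p}_t$ increase with $n$, so their limit is a.s.\ finite by \eqref{tight}. Also $Y^{n,p}\ge Y^{1,p}$. Proposition \ref{stab} provides a solution $(Y^p,Z^p)$ for the parameters $(\xi^+-\xi^-\wedge p,\,f^+-f^-_p,\,g)$. The processes $Y^p$ decrease with $p$ and inherit \eqref{tight}. Apply Proposition \ref{stab} once more.
\end{proof}

Combining this with Propositions \ref{est1} and \ref{est2} and Fatou's lemma gives the two existence theorems.

\begin{theorem}[Existence]\label{exist}
Let Assumptions \ref{A1} and \ref{A2} hold. If $T<T^*$ and $\E e^{\lambda(T)|\xi|}<\infty$, then \eqref{BDSDE} has a solution $(Y,Z)\in S^2\times L^2$. It satisfies \eqref{est} for all $\ell$ and $\mu$ as in Proposition \ref{est1}.
\end{theorem}

\begin{theorem}[Existence for general Lipschitz $g$]\label{exist2}
Let Assumptions \ref{A1} and \ref{A3} hold, and let $T$ be arbitrary. In each of the cases {\rm(i)--(iii)} of Proposition \ref{est2}, equation \eqref{BDSDE} has a solution. In case {\rm(i)}, $Y\in S^2$.
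\end{theorem}

\begin{remark}
The hypotheses of the existence theorem in \cite{HWX} fall under Theorem \ref{exist2}(i), with $g(t,y,0)=0$. The barriers are then deterministic, so $Y$ is bounded, and $Z\in L^2$ by \eqref{Qn}. The conditions (F2) or (F3), together with (G1) and (G2), under which \cite{GHW} treats quadratic equations fall under Theorem \ref{exist} with $\kappa=0$. For $g=0$, condition \eqref{cond} is that of \cite{BH06}.

If $|g(t,y,0)|\le C(1+|y|)^r$ with $r<\frac12$, then $\kappa$ may be taken arbitrarily small and $\alpha$ arbitrarily close to $\alpha_0$. Every horizon is then allowed, and an exponential moment of any order greater than $\gamma e^{\beta T}/(1-\alpha_0)$ suffices.
\end{remark}

\section{Optimality}\label{S4}

In this section $d=l=1$. To exclude all solutions in the sense of Definition \ref{def}, we need a maximum principle without integrability assumptions.

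\begin{lemma}\label{max}
Let $w$ have characteristics $(F,G,H)$ on $[t_0,t_1]$, with $w_{t_1}\le0$. Suppose that, for some constants $C,\nu,L>0$ and $\alpha\in[0,1)$,
$$
|G|^2\le Cw^2+\alpha|H|^2,\qquad F\le C|w|-\nu|H|^2\one_{\{w>L\}} .
$$
Then $w\le0$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $\psi(u)=(u^+\wedge L)e^{-\nu(u-L)^+}$ and $\phi(u)=\int_0^u\psi$. Then $\phi$ is bounded and $0\le u\psi(u)\le2\phi(u)$. The drift of $\phi(w)$ vanishes on $\{w\le0\}$. It is at most $\frac32Cw^2-\frac{1-\alpha}2|H|^2$ on $\{0<w\le L\}$, and at most $\psi(w)(Cw-\frac\nu2|H|^2)$ on $\{w>L\}$. Hence, for some $c_0>0$,
$$
\phi(w_t)+c_0\int_t^{t_1}\psi(w_s)^2|H_s|^2ds\le3C\int_t^{t_1}\phi(w_s)ds+I_t .
$$
With $Q=\int_{t_0}^{t_1}\psi(w_s)^2|H_s|^2ds$ we have $\langle I\rangle\le C'(1+Q)$, so $\E Q<\infty$ by Lemma \ref{self}. Thus $\E I_t=0$, and Gronwall's inequality gives $\E\phi(w_t)=0$.
\end{proof}

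\subsection{The exponent and the horizon}

\begin{theorem}[Exact range of solvability]\label{sharp}
Fix constants $a,\beta,\kappa\ge0$, $b,\gamma>0$ and $\alpha\in[0,1)$, and a probability measure $\fm$ on $[0,\infty)$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] equation \eqref{BDSDE} has a solution whenever Assumptions \ref{A1} and \ref{A2} hold with these constants and $|\xi|$ has law $\fm$;
\item[\rm(b)] $T<T^*$ and $\int e^{\lambda(T)x}\fm(dx)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{exist} shows that (b) implies (a). Suppose that (b) fails, and put $S=T\wedge T^*$ and $\varsigma(y)=\sqrt{b+\kappa|y|}$. The function $\varsigma$ is Lipschitz. The idea is to let $W$ choose, very early, the signs with which $B$ acts later. Averaging over $W$ then has the same effect as averaging over $B$.

\emph{Step 1. Exponential moments of a backward SDE.}
Let $\eta^x_t=x$ for $t\ge S$, and for $t\le S$ let
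\begin{equation}\label{eta}
\eta^x_t=x+\int_t^S\beta|\eta^x_s|ds+\int_t^S\varsigma(\eta^x_s)d\oB_s .
\end{equation}
Fix $h\in(0,S)$. For $r\in[0,h]$ put $X_r=\eta^x_{S-r}$ and $\ell_r=\lambda(h-r)$. Then $dX=\beta|X|dr+\varsigma(X)d\widetilde B$ for a Brownian motion $\widetilde B$, and \eqref{Ric} gives
$$
d(\ell X)\ge\tfrac b2\ell^2dr+\big[\ell\varsigma(X)d\widetilde B-\tfrac12\ell^2\varsigma(X)^2dr\big].
$$
The exponential of the integrated bracket is a true martingale, since the SDE with the shifted drift $\beta|y|+\ell\varsigma(y)^2$ is Lipschitz and does not explode. Therefore
$$
\E e^{\lambda_0\eta^x_{S-h}}\ge\exp\Big(\lambda(h)x+\frac b2\int_0^h\lambda(r)^2dr\Big).
$$
As $h\uparrow S$, the $\fm$-integral of the right-hand side tends to infinity. If $T<T^*$, this follows from monotone convergence. If $T\ge T^*$, it follows from $\int_0^{T^*}\lambda^2=\infty$. We can thus choose $S>\e_0>\e_1>\dots\downarrow0$ and constants $L_k>0$ such that
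$$
\Theta_k(B):=\int\big(e^{\lambda_0\eta^x_{\e_k}}\wedge L_k\big)\fm(dx)\qquad\text{satisfies}\qquad\E\Theta_k(B)\ge4^k .
$$

\emph{Step 2. Averaging over signs.}
Let $e_1,e_2,\dots$ be the Rademacher functions on $[0,T]$. Each $B^j=\int_0^\cdot e_jdB$ is a Brownian motion. Let $\eta^{x,j}$ solve \eqref{eta} with $B^j$ in place of $B$.

For every square integrable functional $\Theta$, we have $\Theta(B^j)\to\E\Theta(B)$ weakly in $L^2(\Omega)$. Indeed, by density it suffices to check this on the exponentials $\mathcal E(\varphi)=\exp(\int\varphi dB-\frac12\int\varphi^2dt)$, for which $\E[\mathcal E(e_j\varphi)\mathcal E(\psi)]=\exp(\int e_j\varphi\psi\,dt)\to1$. By Mazur's lemma, there is a finitely supported probability $q_k$ on the positive integers such that
$$\overline\Theta_k:=\sum_jq_k(j)\Theta_k(B^j)$$
is within distance $1$ of $\E\Theta_k(B)$ in $L^2(\Omega)$. In particular,
\begin{equation}\label{Theta}
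2^{-k}\,\overline\Theta_k\to\infty\quad\text{in probability.}
\end{equation}

\emph{Step 3. The parameters.}
Let $N_k=(W_{\e_k}-W_{\e_{k+1}})/\sqrt{\e_k-\e_{k+1}}$. The fractional part of $N_k$ has an atomless law. Hence there is a Borel function $(\delta_k,x_k,j_k)$ of this fractional part whose law is ${\rm Bernoulli}(2^{-k})\otimes\fm\otimes q_k$. These triples are independent, and $\delta_0=1$. By the Borel--Cantelli lemma, $J=\max\{k:\delta_k=1\}$ is finite. Note that $\{J=k\}\in\sF^W_{\e_k}$ and $\{J\le k\}\in\sF^W_{\e_{k+1}}$. Define $\xi=x_J$ and
$$
f(t,y,z)=\frac\gamma2z^2+\beta|y|\one_{\{\e_J<t\le S\}},\qquad
g(t,y,z)=\sqrt\alpha\,z\one_{\{t\le\e_J\}}+e_{j_J}(t)\varsigma(y)\one_{\{\e_J<t\le S\}} .
$$
These coefficients are adapted, Assumptions \ref{A1} and \ref{A2} hold, and $\xi$ has law $\fm$.

\emph{Step 4. There is no solution.}
Suppose that $(Y,Z)$ is a solution. Lemma \ref{max}, applied on $[\e_k,T]$ to $\one_{\{J=k\}}(\eta^{x_k,j_k}-Y)$ with $\nu=\gamma/2$, gives $Y_{\e_k}\ge\eta_{\e_k}^{x_k,j_k}$ on $\{J=k\}$. So $U=e^{\lambda_0Y}$ satisfies
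$$
U_{\e_k}\ge\delta_k\big(\exp(\lambda_0\eta^{x_k,j_k}_{\e_k})\wedge L_k\big)=:\Xi(N_k)\qquad\text{on }\{J\le k\}.
$$
Here $\Xi$ is a $1$-periodic, $\sF^B_{\e_k,T}$-measurable random function with values in $[0,L_k]$. If $\mathsf n$ denotes the standard normal law, then $\int\Xi\,d\mathsf n=2^{-k}\overline\Theta_k$.

On $[\e_{k+1},\e_k]$, the choice of $\lambda_0$ implies that $\one_{\{J\le k\}}U$ has characteristics of the form $(0,\sqrt\alpha H,H)$. The same is true of a continuous version of
$$
\underline U_t=\int\Xi\bigg(\frac{W_t-W_{\e_{k+1}}+\sqrt\alpha(B_{\e_k}-B_t)+v\sqrt{(1-\alpha)(\e_k-t)}}{\sqrt{\e_k-\e_{k+1}}}\bigg)\mathsf n(dv).
$$
To see this, first let $\Xi$ be a finite sum of smooth periodic functions with bounded $\sF^B_{\e_k,T}$-measurable coefficients. The claim then follows from Proposition \ref{Ito} and the heat equation. The general case follows by approximating $\Xi$ in $L^2(\P\otimes\mathsf n)$, because It\^o's formula for the square bounds the $S^2\times L^2$ norm of such a process and its integrand by the $L^2$ norm of its terminal value.

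Since $\one_{\{J\le k\}}(\underline U-U)\le L_k$, Lemma \ref{max} applies with $L=L_k$. On $\{J\le k\}$ it gives
$$
e^{\lambda_0Y_{\e_{k+1}}}\ge\underline U_{\e_{k+1}}\ge c_\alpha\int\Xi\,d\mathsf n=c_\alpha2^{-k}\overline\Theta_k .
$$
The constant $c_\alpha>0$ depends only on $\alpha$: modulo $1$, the normal densities of variance $1-\alpha$ and $1$ are bounded above and away from zero, uniformly in their means. Since $\P(J\le k)\to1$, \eqref{Theta} shows that $Y_{\e_k}\to\infty$ in probability. This contradicts the continuity of $Y$ at time $0$.
\end{proof}

\subsection{Noise of linear growth}

The integrability in Theorem \ref{exist2}(iii) cannot be weakened, and $r=1$ is not allowed in (ii).

\begin{example}
Let $f=\frac12z^2$ and $g=y\one_{\{t>T/2\}}$. Let $\xi\ge0$ be $\sF^W_{T/2}$-measurable, with $\E e^{\mu\xi}=\infty$ for some $\mu>0$. Suppose that a solution exists, and put $\mathcal E_t=\exp(B_T-B_t-(T-t)/2)$. Lemma \ref{max}, applied to $\xi\mathcal E-Y$, gives $Y_{T/2}\ge\xi\mathcal E_{T/2}$. On $[0,T/2]$, $e^Y$ is a positive $(\sG_t)$-local martingale. Hence $e^{Y_0}\ge\E[\exp(\xi\mathcal E_{T/2})|\sG_0]$. The right-hand side is infinite on $\{\mathcal E_{T/2}\ge\mu\}$, which has positive probability. So there is no solution.
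\end{example}

The coefficients in Theorem \ref{sharp} are path dependent and irregular in time. When $g$ grows linearly in $y$, solvability already fails for smooth autonomous Markovian coefficients.

\begin{theorem}[Explosion]\label{blow}
For every $T>0$ there is $m_0$ such that, for each constant $m\ge m_0$, the equation
$$
Y_t=m+\frac12\int_t^TZ_s^2ds+\int_t^TY_s\cos(W_s)d\oB_s-\int_t^TZ_sdW_s,\qquad0\le t\le T,
$$
has no solution.
\end{theorem}

\begin{proof}
Suppose that $(Y,Z)$ is a solution. Going backward in time, the noise raises $Y$ wherever $\cos W$ has the favourable sign, and the quadratic term spreads this gain to all values of $W$. We iterate the two effects on shrinking intervals.

\emph{Step 1. A lower bound conditional on $B$.}
We use a Doss--Sussmann transformation, as in \cite{BuM,DF}. Fix $s<t$. For $r\in[s,t]$ put
$$
v_r=B_t-B_r,\qquad P_r=v_r\cos W_r,\qquad M_r=\int_s^rv_u\sin W_u\,dW_u,
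$$
$$
\log\Gamma_r=P_s-P_r-M_r-\frac12\int_s^r(P_u+\cos^2W_u)du .
$$
By Proposition \ref{Ito}, $V=e^{-P}Y$ has no $d\oB$ term. It is a $(\sG_r)$-semimartingale, with
$$
dV=\Big[\tfrac12V\big(P+\cos^2W+v^2\sin^2W\big)+e^{-P}\big(vZ\sin W-\tfrac12Z^2\big)\Big]dr+\big(Vv\sin W+e^{-P}Z\big)dW .
$$
The ordinary product rule then gives $d(\Gamma Y)=\Gamma(-\frac12Z^2dr+ZdW)$, and $\Gamma_s=1$. For a constant $\Lambda\ge1$, the process $\exp(\Gamma Y/\Lambda)$, stopped when $\Gamma$ exceeds $\Lambda$, is therefore a positive local supermartingale. Consequently, if $y$ is $\sG_s$-measurable, and if $\sup_r\Gamma_r\le\Lambda$ and $\Gamma_tY_t\ge y$ on an event $A$, then
\begin{equation}\label{low}
Y_s\ge y+\Lambda\log\P(A|\sG_s).
\end{equation}

\emph{Step 2. One cycle.}
Choose $L$ such that the event $\Omega_L=\{|B_t-B_s|\le L|t-s|^{2/5}\text{ for all }s,t\in[0,T]\}$ has positive probability. Below, the constants $C$ depend only on $L$. Let $h\le1$, $s=t-h$, $s'=s-h^3\ge0$ and $\Delta=B_t-B_s$. Suppose that $Y_t\ge y\ge0$ on an event $\Omega'\subset\Omega_L$, where $y$ and $\Omega'$ are $\sG_0$-measurable. We work on $\Omega'$.

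On $[s,t]$, the quadratic variation of $M$ is at most $L^2h^{9/5}$. So the event $A=\{\sup|M|\le2Lh^{9/10}\}$ has conditional probability at least $\frac34$. On this event $\Gamma\le C$ and $\log\Gamma_t\ge\Delta\cos W_s-Ch^{9/10}$. By \eqref{low},
\begin{equation}\label{noise}
Y_s\ge y\exp\big(\Delta\cos W_s-Ch^{9/10}\big)-C .
\end{equation}

Now apply Step 1 on $[s',s]$, with the corresponding $v$, $M$ and $\Gamma$. Here $|v|\le Lh^{6/5}$. Since $\Delta$ is $\sG_0$-measurable and the cosine is periodic, the Gaussian density gives a numerical constant $C_1$ with
$$\P\big(\Delta\cos W_s\ge|\Delta|/2\ \big|\ \sG_{s'}\big)\ge e^{-C_1/h^3}.$$
By Bernstein's inequality, for a large numerical constant $C_2$,
$$\P\big(\sup|M|>C_2Lh^{6/5}\ \big|\ \sG_{s'}\big)\le2e^{-C_2^2/(2h^3)}\le\tfrac12e^{-C_1/h^3}.$$
Let $A$ be the first of these two events minus the second. On $A$ we have $|\log\Gamma|\le Ch$. Hence \eqref{low} and \eqref{noise} give, on $\Omega'$,
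\begin{equation}\label{cycle}
Y_{s'}\ge y\exp\big(\tfrac12|\Delta|-Ch^{9/10}\big)-Ch^{-3}.
\end{equation}

\emph{Step 3. Iteration.}
Fix the constant $C$ of \eqref{cycle}. Let $h_k=h_1k^{-3/2}$, with $h_1\le1$ so small that $\sum_k(h_k+h_k^3)\le T$. Put $t_0=T$, $t_k=t_{k-1}-h_k-h_k^3$ and $\Delta_k=B_{t_{k-1}}-B_{t_{k-1}-h_k}$. Define
$$
\Pi_k=\exp\sum_{i\le k}\big(\tfrac12|\Delta_i|-Ch_i^{9/10}\big),\qquad\Sigma=\sum_{k\ge1}Ch_k^{-3}\,\Pi_k^{-1}.
$$
We have $\sum h_i^{9/10}<\infty$. The series $\sum(|\Delta_i|-\E|\Delta_i|)$ converges a.s., since its terms are independent with summable variances. Also $\sum_{i\le k}\E|\Delta_i|$ is of order $k^{1/4}$. Thus $\log\Pi_k$ is a.s.\ of order $k^{1/4}$, and $\Sigma<\infty$ a.s.

Choose $m_0$ such that $\Omega'=\Omega_L\cap\{\Sigma<m_0\}$ has positive probability. For $m\ge m_0$, induction using \eqref{cycle} gives, on $\Omega'$,
$$
Y_{t_k}\ge\Pi_k\Big(m-\sum_{i\le k}Ch_i^{-3}\Pi_i^{-1}\Big)\ge\Pi_k(m-\Sigma)\longrightarrow\infty .
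$$
This is impossible for a continuous process on $[0,T]$.
\end{proof}

\section{Comparison Theorem}\label{S5}

As in the case $g=0$, uniqueness of unbounded solutions calls for structure on the coefficients and for a class of solutions. Following \cite{DHR11}, let $\mathscr E$ be the class of solutions with
$$\E\sup_te^{\mu|Y_t|}<\infty\qquad\text{for some }\mu>\lambda_0=\gamma/(1-\alpha).$$

\begin{assumption}\label{A4}
There are $\e,\varrho>0$ such that $f(t,y,z)-\frac\e2|z|^2$ is convex in $z$ and, for all $\theta\in[0,1]$,
\begin{gather*}
|f(t,y,z)|\le a+\beta|y|+\frac\gamma2|z|^2,\qquad|f(t,y,z)-f(t,y',z)|\le\beta|y-y'|,\\
|g(t,y,z)-g(t,y,z')|^2\le\alpha|z-z'|^2,\qquad|g(t,y,\theta z)-\theta g(t,y,z)|^2\le(1-\theta)^2\varrho(1+|y|).
\end{gather*}
\end{assumption}

The last condition holds for $g=g_0(t,y)+g_1(t,z)$ if $|g_0|^2\le\varrho(1+|y|)$ and $g_1$ is positively homogeneous of degree one. The proof below combines the convexity argument of \cite{BH08} with a power of $Y^1-Y^2$. The power makes it possible to handle nonlinear dependence of $g$ on $y$.

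\begin{theorem}[Comparison theorem]\label{comp}
For $i=1,2$, let $(\xi^i,f^i,g)$ satisfy Assumptions \ref{A1} and \ref{A4}, and let $(Y^i,Z^i)\in\mathscr E$ be a corresponding solution. If $\xi^1\le\xi^2$ and $f^1\le f^2$, then $Y^1\le Y^2$.
\end{theorem}

\begin{proof}
Uniform convexity and the growth bound imply $f^i\ge\frac\e4|z|^2-C(1+|y|)$. Taking $\theta=0$ in Assumption \ref{A4} shows that $|g|^2\le C(1+|y|+|z|^2)$. The equation at $t=0$ and Lemma \ref{self}, with $\zeta=C(1+\sup_t|Y^i_t|)$, then show that $\int_0^T|Z^i_t|^2dt$ has moments of all orders.

Let $\mu>\lambda_0$ be admissible for both solutions. Fix $\nu\in(\lambda_0,\mu)$ and $p\ge\max(3,\nu/\e)$. Put
$$w=Y^1-Y^2,\qquad H=Z^1-Z^2,\qquad g^i=g(\cdot,Y^i,Z^i),\qquad\Psi=e^{\nu Y^1}(w^+)^p.$$
On $\{w>0\}$, let $q=p/w$ and $\theta=q/(\nu+q)$, and define $\zeta$ by $Z^1=\theta Z^2+(1-\theta)\zeta$. The drift of $\Psi$ vanishes on $\{w\le0\}$. On $\{w>0\}$ it equals $\Psi D$, where
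$$
D=(\nu+q)f^1(Y^1,Z^1)-qf^2(Y^2,Z^2)+\tfrac12\big|(\nu+q)g^1-qg^2\big|^2-\tfrac{\nu^2}2|\zeta|^2+\tfrac{q^2}{2p}\big(|H|^2-|g^1-g^2|^2\big).
$$
We have $f^2(Y^2,Z^2)\ge f^1(Y^1,Z^2)-\beta w$ and $\zeta-Z^2=(\nu+q)H/\nu$. By uniform convexity, the first two terms of $D$ add up to at most
$$
\nu f^1(Y^1,\zeta)+p\beta-\frac{\e q^2}{2\nu}|H|^2 .
$$
Since $p\ge\nu/\e$, the negative term absorbs the last term of $D$. Next, inserting $g(Y^1,\theta Z^2)$ and $g(Y^1,Z^2)$ gives
$$
\big|(\nu+q)g^1-qg^2\big|\le\sqrt\alpha\,\nu|\zeta|+\nu\sqrt{\varrho(1+|Y^1|)}+p\sqrt{C_0}.
$$
Because $\gamma<(1-\alpha)\nu$, Young's inequality eliminates $|\zeta|^2$, and $D\le C(1+|Y^1|)$.

Since $\nu<\mu$, H\"older's inequality and the moments of $\int|Z^i|^2dt$ show that the stochastic integrals in $\Psi$ are centered. Let $\delta=(\mu-\nu)/2$, and suppose that $\Psi_{t_1}=0$. Splitting according to whether $|Y^1|\le R$, we obtain for $t\le t_1$
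$$
\E\Psi_t\le C(1+R)\int_t^{t_1}\E\Psi_sds+C'e^{-\delta R},
$$
with $C,C'$ independent of $R$ and $t_1$. Apply Gronwall's inequality and let $R\to\infty$. This gives $\E\Psi_t=0$ for $t_1-t<\delta/C$. Starting from $t_1=T$, finitely many steps cover $[0,T]$.
\end{proof}

\begin{corollary}\label{unique}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold with the same constants. If $T<T^*$ and $\E e^{\nu|\xi|}<\infty$ for some $\nu>\lambda(T)$, then \eqref{BDSDE} has exactly one solution in $\mathscr E$.
\end{corollary}

\begin{proof}
By continuous dependence on the initial value, we can choose $\ell$ in Theorem \ref{exist} with $\ell(0)>\lambda_0$ and $\ell(T)\le\nu$. Then the solution lies in $\mathscr E$ by \eqref{est}. Uniqueness follows from Theorem \ref{comp}.
\end{proof}

The equations built in Theorem \ref{sharp} satisfy Assumption \ref{A4}. So neither threshold in this corollary can be improved.

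\section{Application to SPDE}\label{S6}

Let $X^{t,x}$ be the diffusion in $\R^k$ started from $x$ at time $t$, with drift $\mathsf b\in C^2$, diffusion matrix $\sigma\in C^3$ and generator $\mathcal L$. The derivatives of $\mathsf b$ and $\sigma$ are assumed bounded. For deterministic $h$, $f$ and $g$, consider
\begin{equation}\label{SPDE}
u(t,x)=h(x)+\int_t^T\big[\mathcal Lu+f(s,x,u,\sigma^\top\nabla u)\big]ds+\int_t^Tg(s,x,u,\sigma^\top\nabla u)d\oB_s .
\end{equation}
The associated BDSDE on $[t,T]$ has parameters $h(X^{t,x}_T)$, $f(s,X^{t,x}_s,y,z)$ and $g(s,X^{t,x}_s,y,z)$.

Fix $\rho(x)=(1+|x|)^{-q}$ with $q>k+2$. Let $\mathscr H$ be the Hilbert space of $\sF^B_{t,T}$-measurable fields $u(t,x)$ with $u,\sigma^\top\nabla u\in L^2(d\P\otimes dt\otimes\rho\,dx)$. Write $(\cdot,\cdot)$ for the pairing with respect to $dx$. A \emph{Sobolev solution} of \eqref{SPDE} is a field $u\in\mathscr H$ such that, for every $\varphi\in C_c^\infty([0,T]\times\R^k)$ and every $t$, almost surely
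\begin{equation}\label{weak}
(u_t,\varphi_t)-(h,\varphi_T)=\int_t^T\big[(u_s,\mathcal L^*\varphi_s-\partial_s\varphi_s)+(f_s,\varphi_s)\big]ds+\int_t^T(g_s,\varphi_s)d\oB_s .
\end{equation}
Here $f_s$ and $g_s$ are evaluated at $(s,x,u,\sigma^\top\nabla u)$.

We use two results of Bally--Matoussi \cite{BM}. The first is the equivalence of norms: for $\phi\ge0$ independent of $W$, the quantities $\E\int\phi(X^{t,x}_s)\rho\,dx$ and $\E\int\phi\rho\,dx$ are comparable, uniformly in $t\le s\le T$. The second concerns $f$ Lipschitz in $(y,z)$ and $g$ satisfying \eqref{Lip}, with $h$, $f(\cdot,0,0)$ and $g(\cdot,0,0)$ square integrable for the weight $\rho$. In that case $u(t,x)=Y^{t,x}_t$ is a Sobolev solution, and for every $t$,
\begin{equation}\label{rep}
u(s,X^{t,x}_s)=Y^{t,x}_s,\qquad(\sigma^\top\nabla u)(s,X^{t,x}_s)=Z^{t,x}_s\qquad\text{for a.e. }(\omega,s,x).
\end{equation}

\begin{theorem}[Feynman--Kac formula]\label{FK}
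Let $f$ and $g$ satisfy Assumptions \ref{A1} and \ref{A2} uniformly in $x$, and let $|f|\le C(1+|y|+|z|^2)$. Suppose that $T<T^*$ and $\int e^{\nu|h|}\rho\,dx<\infty$ for some $\nu>\lambda(T)$. Then \eqref{SPDE} has a Sobolev solution satisfying \eqref{rep}, where $(Y^{t,x},Z^{t,x})$ is the solution constructed in Theorem \ref{exist}.
\end{theorem}

\begin{proof}
Fix $t$. By the equivalence of norms, $G(x)=\E e^{\nu|h(X_T^{t,x})|}$ is $\rho$-integrable. Fix $x$ with $G(x)<\infty$, and let $(Y,Z)$ be one of the approximations of Section \ref{S3} on $[t,T]$. As in Corollary \ref{unique}, \eqref{est} holds with some $\mu>\lambda_0$ and with right-hand side $KG(x)$. Put
$$S=\sup_s(1+|Y_s|)e^{\lambda_0|Y_s|},\qquad\Xi=\int_t^Te^{\mu|Y_s|}|Z_s|^2ds.$$
It\^o's formula for $e^{\lambda_0|Y|}-\lambda_0|Y|$ gives
$$\int_t^T|Z_s|^2ds\le C(S+I^*),\qquad\langle I\rangle\le CS(S+\Xi).$$
Uniformly in $n,p$, the variable $\Xi$ is bounded in $L^1(\Omega)$, and $S$ is bounded in $L^{r_0}(\Omega)$ for some $r_0>1$. By the BDG and H\"older inequalities, $\int_t^T|Z_s|^2ds$ is bounded in $L^r(\Omega)$ for some $r>1$. The two successive limits in Proposition \ref{principle} therefore hold in $S^2\times L^2$. The squared norms are at most $CG(x)$, so the convergence persists after integration against $\rho\,dx$.

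Let $u^{n,p}$ be the Sobolev solutions of the Lipschitz approximations. By \eqref{rep} for $u^{n,p}$ and the equivalence of norms, $u^{n,p}$ converges in $\mathscr H$, first as $n\to\infty$ and then as $p\to\infty$. Its limit $u(t,x)=Y^{t,x}_t$ satisfies \eqref{rep}. For each fixed $t$, the convergence also holds in $L^2(d\P\otimes\rho\,dx)$. In each of the two limits, the generator terms converge in $L^1(d\P\otimes ds\otimes\rho\,dx)$ by Vitali's theorem, and the noise terms converge in $L^2$ by \eqref{Lip}. Thus \eqref{weak} passes to the limit.
\end{proof}

\section{Concluding Remarks}\label{S7}

Theorems \ref{exist} and \ref{sharp} settle the existence problem under Assumptions \ref{A1} and \ref{A2}, including the critical exponent and the critical horizon. Theorems \ref{exist2} and \ref{blow} show that the Lipschitz condition on $g$ suffices when $g(t,y,0)$ is independent of $W$, and does not suffice in general.

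Several questions are not answered here. We do not construct maximal or minimal solutions, as \cite{HWX,GHW} do for bounded terminal values. Our comparison theorem needs uniform convexity, so it does not contain theirs, and it does not cover the critical exponent. We have not proved uniqueness of the Sobolev solution in Theorem \ref{FK}. Finally, we do not know whether exponential moments of all orders suffice in Theorem \ref{exist2} when $g(t,y,0)$ is not affine, or whether \eqref{cond} can be relaxed for smooth Markovian coefficients.

\end{document}
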